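\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\ta{\tilde\alpha}
\def\c{\chi}
\def\tc{\tilde\chi}
\def\l{\lambda}
\def\G{\Gamma}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\MC{\mathcal M}
\def\WC{\mathcal W}
\def\HC{\mathcal H}
\def\diam{\mathsf{diam}\,}
\def\cn{\mathsf{cn}}
\def\Irr{\mathrm{Irr}}
\def\Ind{\mathrm{Ind}}
\def\Ker{\mathrm{Ker}}
\def\tr{\mathrm{tr}}
\def\sgn{\mathrm{sgn}}
\def\GL{\mathrm{GL}}
\def\GU{\mathrm{GU}}
\def\GO{\mathrm{GO}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PSp{\mathrm{PSp}}
\def\PO{\mathrm{P}\Omega}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

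\title[McKay graph diameters up to an additive constant]{The diameters of McKay graphs for simple groups of Lie type, up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite simple group of Lie type of rank $r$, let $\a$ be a nontrivial irreducible character of $G$, and put $L=\log|G|/\log\a(1)$. We determine the diameter of the McKay graph $\MC(G,\a)$, and the covering number of $\a$, up to an absolute additive constant. Both are $L+O(1)$ for linear and even-dimensional orthogonal groups. For the other classical groups there is a second term, of size $O(L/\sqrt r)$, which we compute. It follows that the diameter is at most $2r+\sqrt{2r}+O(1)$, which is best possible, and that the largest diameter for $\PSL_N(q)$ is exactly $N$ when $N$ is large.
\end{abstract}

\maketitle

\section{Introduction}

Let $\a$ be a character of a finite group $G$. The vertices of the {\it McKay graph} $\MC(G,\a)$ are the irreducible characters of $G$, and $\c_1$ is joined to $\c_2$ by a directed edge when $[\a\c_1,\c_2]_G\ne0$. Its diameter is at most the {\it covering number} $\cn(\a)$, the least $n$ for which $\a^n$ contains every irreducible character. In this paper $G$ is simple, $\a$ is irreducible and nontrivial, and
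\[
L:=\frac{\log|G|}{\log\a(1)}.
\]

Liebeck, Shalev and Tiep \cite{LST1} observed that the diameter is at least about $L/2$, and conjectured that it is $O(L)$. For $G$ of Lie type of rank $r$ they obtained the upper bound $489r^2$. For $\PSL_N(q)$ and $\PSU_N(q)$, with $q$ large in terms of $N$, they obtained $15L$. In \cite{LST2} they gave the bounds $16N$ and $32N$ for symplectic and orthogonal groups of dimension $N$, and deduced the conjecture for alternating groups from work of Sellke \cite{Se}. Larsen and Tiep \cite[Theorem 8.3]{LT} then proved the conjecture in general, with an unspecified multiplicative constant.

For groups of Lie type we reduce the uncertainty to an additive constant. By the rank we mean that of the ambient algebraic group, and all implied constants are absolute.

\begin{theorem}\label{general}
There is an absolute constant $C$ such that, for every finite simple group $G$ of Lie type of rank $r$ and every nontrivial $\a\in\Irr(G)$,
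\[
L-C\le\diam\MC(G,\a)\le\cn(\a)\le L+L\sqrt{2/r}+C.
\]
\end{theorem}

It is natural to hope that the diameter is always $L+O(1)$. This is false, and the correction depends on more than the degree of $\a$. To describe it, let $G$ be classical, with natural module $V$ of dimension $N$ over $F=\F_Q$. Here $Q=q^2$ in the unitary case and $Q=q$ otherwise, and $N$ is even if $G$ is orthogonal and $q$ is even. Let $\G=\G(V)$ be $\GL(V)$, $\GU(V)$, $\Sp(V)$ or $\GO(V)$, and let $Z$ be its group of scalars. Apart from a few small groups, $G=\G'/(Z\cap\G')$.

Let $\tau$ be the permutation character of $\G$ on $V$. Unitary and symplectic groups also have the Weil character $\zeta(g)=(-1)^N(-q)^{\dim\Ker(g-1)}$, and symplectic groups with $q$ odd have two Weil characters $\omega,\omega^*$ of degree $q^{N/2}$. Put
\[
\WC=\begin{cases}\{1\}&\text{in the linear and orthogonal cases,}\\
\{1,\zeta\}&\text{in the unitary case, and the symplectic case with $q$ even,}\\
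\{1,\zeta,\omega,\omega^*\}&\text{in the symplectic case with $q$ odd.}\end{cases}
\]
Among the characters $w\tau^a$ ($w\in\WC$, $a\ge0$) whose restriction to $\G'$ contains $\a$, choose one of least degree, say $\Theta=w\tau^a$. Choose an irreducible constituent $\ta$ of $\Theta$ lying over $\a$, and let $\nu\in\Irr(Z)$ be its central character. The next result holds for any such choices.

\begin{theorem}\label{main}
Let $G$ be a finite simple group of Lie type and let $\a\in\Irr(G)$ be nontrivial. Then
\[
\diam\MC(G,\a)=L+\delta+O(1),\qquad \cn(\a)=L+\delta'+O(1),
\]
where $\delta$ and $\delta'$ are as follows.
\begin{itemize}
\item[{\rm(i)}] If $G$ is $\PSL_N(q)$, or $\PO^\pm_N(q)$ with $N$ even, or exceptional, then $\delta=\delta'=0$.
\item[{\rm(ii)}] If $G=\PSU_N(q)$, let $d=\gcd(N,q+1)$, let $e$ be the order of $\nu$, and define $T>0$ by
\[
T^3-\max(T-e,0)^3=\frac{6L^2}{dN}.
\]
Then $\delta=\min(T,e/2)$ if $w=\zeta$ and $e$ is odd, and $\delta=T$ otherwise. Also $\delta'=L\sqrt{2/(dN)}$.
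\item[{\rm(iii)}] If $G=\PSp_N(q)$, then $\delta'=L\sqrt{2/N}$ and
\[
\delta=\begin{cases}L\sqrt{2/N}&\text{if }w=1,\\
L/\sqrt N&\text{if }w\in\{\omega,\omega^*\}\text{ and }q\equiv1\bmod4,\\
0&\text{otherwise.}\end{cases}
\]
\item[{\rm(iv)}] If $G=\Omega_N(q)$ with $Nq$ odd, then $\delta'=L/\sqrt N$. Also $\delta=L/\sqrt N$ if $\nu=1$, and $\delta=0$ otherwise.
\end{itemize}
\end{theorem}

For example, suppose that $\gcd(N,q+1)=1$ and that $\a$ is an irreducible Weil character of $\PSU_N(q)$. Up to $O(1)$, the diameter is $N$ if $e=1$, is $N+\sqrt N$ if $e=2$, and is $N+(6N)^{1/3}$ if $e>4N^{1/3}$. The nontrivial constituents of the permutation character of the same group on singular points have $w=1$ and $e=1$. They show that the factor $\sqrt2$ in Theorem \ref{general} cannot be lowered, even for the diameter.

We deduce the optimal form of the bound in terms of the rank. Write $D(G)$ for the maximum of $\diam\MC(G,\a)$ over all nontrivial $\a\in\Irr(G)$.

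\begin{corol}\label{rank}
Every finite simple group $G$ of Lie type of rank $r$ satisfies
\[
D(G)\le2r+\sqrt{2r}+O(1).
\]
More precisely, the following hold.
\begin{itemize}
\item[{\rm(i)}] $D(\PSL_N(q))=N$ for all $q$ and all $N$ larger than an absolute constant.
\item[{\rm(ii)}] $N-O(1)\le D(\PSU_N(q))\le N+\sqrt{N/d}+O(1)$, where $d=\gcd(N,q+1)$. The upper bound is attained up to $O(1)$ when $(q+1)/d$ is even.
\item[{\rm(iii)}] Up to $O(1)$, $D(\PSp_{2r}(q))$ is $2r+\sqrt{2r}$ if $q\equiv1\bmod4$, is $2r$ if $q\equiv3\bmod4$, and is $r+\sqrt r$ if $q$ is even.
\item[{\rm(iv)}] $D(\Omega_{2r+1}(q))=r+\sqrt{r/2}+O(1)$ for $q$ odd, and $D(\PO^\pm_{2r}(q))=r+O(1)$.
\end{itemize}
\end{corol}

We do not compute the additive constants, and we prove nothing new about alternating groups.

The proof shows that the powers of $\a$ have the same constituents as suitable products of Weil characters, subject to a condition on central characters and a bounded shift of the exponent. This step uses the theory of character levels of Guralnick, Larsen and Tiep \cite{GLT1,GLT2}. It also borrows the idea of Howe's rank (see \cite{GH}), and a familiar construction of bases for subspace actions (see \cite{HLM}). The terms $\delta$ and $\delta'$ come from cuspidal characters which occur late in the theta correspondence. That phenomenon was found by Adams and Moy \cite{AM}, and developed by Pan \cite{Pan} and by Ma, Qiu and Zou \cite{MQZ}.

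Section \ref{prel} reduces the problem to characters of small degree. The comparison with Weil characters is made in Section \ref{powers}, and first occurrences are treated in Section \ref{first}. Theorem \ref{main} is proved for linear and unitary groups in Section \ref{lu}. Section \ref{so} deals with the remaining groups and deduces the other two results.

\section{Preliminaries and characters of large degree}\label{prel}

For characters $\varphi,\varphi'$, write $\varphi\preceq\varphi'$ if every irreducible constituent of $\varphi$ occurs in $\varphi'$. There is a path of length $n$ from $\c_1$ to $\c_2$ exactly when $\a^n$ and $\bar\c_1\c_2$ have a common constituent. Hence
\begin{equation}\label{ecc}
\diam\MC(G,\a)=\max_{\c\in\Irr(G)}\min\{n:\c\preceq\a^n\}\le\cn(\a).
\end{equation}

\begin{prop}\label{lt}{\rm\cite[\S8]{LT}}
There is an absolute constant $C$ with the following property. If $G$ is simple of Lie type and $\c_1,\dots,\c_n\in\Irr(G)$ satisfy $\prod\c_i(1)>|G|^C$, then $\c_1\cdots\c_n$ contains every irreducible character of $G$.
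\end{prop}

Fix a sufficiently small absolute constant $\varepsilon>0$. If $\a(1)\ge|G|^\varepsilon$, then $L$, $\delta$, $\delta'$, $\cn(\a)$ and the diameter are all bounded, so Theorem \ref{main} holds. In proving that theorem we therefore assume
\[
\a(1)<|G|^\varepsilon.
\]
By the degree bounds of \cite{LaS}, $G$ is then classical and $N$ is as large as we wish. In the linear case we regard all vectors and subspaces as totally singular. We write $\nu_\c$ for the central character of $\c\in\Irr(\G)$.

We have $\zeta^2=\tau$ for unitary groups and $\zeta^2=\tau^2$ for symplectic groups. Moreover, by \cite[Proposition 3.1]{GLT2},
\[
\begin{array}{llll}
\omega^2=(\omega^*)^2=\tau,&\omega\omega^*=\zeta,&\bar\omega=\omega&\text{if }q\equiv1\bmod4,\\
\omega^2=(\omega^*)^2=\zeta,&\omega\omega^*=\tau,&\bar\omega=\omega^*&\text{if }q\equiv3\bmod4.
\end{array}
\]
Thus multiplication modulo powers of $\tau$ makes $\WC$ a group of exponent dividing $4$, in which inversion is complex conjugation. Let $w_n\in\WC$ be the $n$th power of $w$ in this group.

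For $\c\in\Irr(\G)$ and $u\in\WC$, let $a_u(\c)$ be the least $a\ge0$ with $\c\preceq u\tau^a$. As $1\preceq\tau$, this containment persists for larger $a$. We call $a(\c):=a_1(\c)$ the {\it depth} of $\c$. It is the least dimension of a subspace of $V$ whose pointwise stabilizer fixes a nonzero vector in a module affording $\c$. In particular $a(\c)\le N$.

Put $x=\log\a(1)/\log|V|$, so that $x=O(\varepsilon N)$, and define $M$ by $\Theta^4=\tau^M$.

\begin{lem}\label{small}
We have $1\le M=O(x)$, and $\ta|_{\G'}=\a$.
\end{lem}

\begin{proof}
Let $\ell\ge1$ be the level of $\a$ in the sense of \cite{GLT1,GLT2}. Then $\a$ occurs in the restriction of a product of $\ell$ of the characters $\tau,\zeta,\omega,\omega^*$, so $M\le4\ell$.

In the linear and unitary cases $\ell\le N$, and \cite[Theorem 1.2]{GLT1} gives $\a(1)\ge q^{\ell(N-\ell)}/(2q+2)$, with $\a(1)>\frac23q^{N^2/4-3}$ if $\ell\ge N/2$. For the other groups put $k=\lfloor(\ell+2)/3\rfloor$ and apply \cite[Theorem 1.5, Lemma 3.4]{GLT2}. For symplectic groups with $q$ odd this gives $\ell\le N+1$ and $\a(1)\ge q^{k(N-k-1)/2}$. For the rest it gives $\ell\le N/2+1$ and $\a(1)\ge q^{k(N-2k-2)}$. In all cases $\ell=O(x)$.

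If $\ta|_{\G'}$ were reducible, then $|\ta|^2\preceq\tau^{M/2}$ would contain a nontrivial linear character of $\G/\G'$. This is impossible, since the pointwise stabilizer of any $M/2=O(\varepsilon N)$ vectors maps onto $\G/\G'$.
\end{proof}

Let $\c\in\Irr(G)$, and let $\tc\in\Irr(\G)$ lie over $\c$. The irreducible characters of $\G$ over $\c$ are the twists $\tc\l$ by linear characters $\l$. Their central characters run over all characters of $Z/(Z\cap\G')$. By Lemma \ref{small},
\begin{equation}\label{twist}
\c\preceq\a^n\iff\tc\l\preceq\ta^n\text{ for some linear character }\l\text{ of }\G.
\end{equation}

For a totally singular subspace $R$, let $U_R$ be the unipotent radical of its stabilizer. We call $\c\in\Irr(\G)$ {\it cuspidal} if $[\c,1]_{U_R}=0$ for all proper nonzero $R$. In the next lemma, $u$ and $\l$ also denote the corresponding characters of the smaller group.

\begin{lem}\label{mono}
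{\rm(i)} Let $V=V_0\oplus V_1$ with $V_1\ne0$, the sum being orthogonal if there is a form, and let $\c_0\in\Irr(\G(V_0))$. There is $\c\in\Irr(\G)$, with any prescribed central character, such that $a_u(\c\l)\ge a_u(\c_0\l)$ for all $u\in\WC$ and all linear $\l$.

{\rm(ii)} Suppose $\G\ne\GL(V)$, and let $\c\in\Irr(\G)$. There are a totally singular subspace $R$ and a cuspidal character $\c_0$ of $\G(R^\perp/R)$ such that $a_u(\c\l)\le\dim R+a_u(\c_0\l)$ for all $u\in\WC$ and all linear $\l$.
\end{lem}

\begin{proof}
(i) Extend $\c_0$ to $Z\times\G(V_0)$ by the prescribed character of $Z$, and take $\c$ over this extension. The restriction of $u\tau^a$ to $\G(V_0)$ is a multiple of the corresponding character of $\G(V_0)$, which gives the claim.

(ii) Take $R$ maximal such that $U_R$ has nonzero fixed vectors in a module affording $\c$. Let $\c_0$ be a constituent of $\G(R^\perp/R)$ on these vectors. It is cuspidal by maximality. The pointwise stabilizer of $R$ is $H=U_R\rtimes\G(R^\perp/R)$. The restriction to $H$ of each of $\tau,\zeta,\omega,\omega^*$ contains the inflation of its counterpart for $R^\perp/R$, by the mixed model of the Weil representation \cite{Ger}. (For $\zeta$ on $\Sp_N(q)$, restrict from $\GU_N(q)$.) So if $\c_0\l\preceq u\tau^a$, then
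\[
\c\l\preceq\Ind_H^\G(\c_0\l)\preceq u\tau^a\,\Ind_H^\G(1)\preceq u\tau^{a+\dim R}.\qedhere
\]
\end{proof}

\section{Powers of a character of small degree}\label{powers}

We first find a parabolically induced irreducible character, of the largest possible depth, in a bounded power of $\ta$. Let bar denote the involution of $F$ in the unitary case, and the identity otherwise. Call $\rho\in\Irr(\GL_b(F))$ {\it admissible} if it is cuspidal and not invariant under $g\mapsto(\bar g^{\,\mathrm t})^{-1}$.

\begin{lem}\label{cusp}
Let $b=at$ with $t\ge20$, and let $K=\GL_a(F)^t\le\GL_b(F)$ be block diagonal. Every $\sigma\in\Irr(K)$ occurs in $\rho|_K$ for some admissible $\rho$.
\end{lem}

\begin{proof}
The cuspidal characters $\rho_\theta$ correspond to the Galois orbits of length $b$ of characters $\theta$ of $\F_{Q^b}^\times$, and scalars act through $\theta$. There are $(Q^b-1)/(Q-1)$ characters $\theta$ agreeing with the central character of $\sigma$ on $F^\times$. At most $2Q^{b/2}$ have a shorter orbit. If $\rho_\theta$ is not admissible, then $\theta$ is inverted by a field automorphism of order at most $2$, which excludes at most $Q^{b/2}+3$ more. So we can choose an admissible $\rho$ agreeing with $\sigma$ on scalars. It suffices to show that
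\begin{equation}\label{sum}
\sum_{1\ne h\in K/F^\times}|\rho(h)|/\rho(1)<1.
\end{equation}

By \cite[\S6]{Gel}, $\rho(h)=0$ unless the eigenvalues of $h$ form one Galois orbit. If this orbit has length $l$ and the eigenspaces have dimension $k$, then $|\rho(h)|\le l\prod_{i=1}^{k-1}(Q^{li}-1)$. Also $\rho(1)=\prod_{i=1}^{b-1}(Q^i-1)$.

When $l=1$ we may take $h$ unipotent. If $h-1$ has rank $s$, the ratio in \eqref{sum} is at most $4Q^{-sb/2}$, and $K$ has at most $t^sQ^{2as}$ such elements. These terms contribute at most $4\sum_{s\ge1}(tQ^{2a-at/2})^s<1/2$. When $l\ge2$ we have $|\rho(h)|\le bQ^{b^2/4}$. Since $|K|\le Q^{b^2/20}$ and $\rho(1)\ge\frac14Q^{b(b-1)/2}$, these terms contribute at most $4bQ^{b/2-b^2/5}<1/2$.
\end{proof}

Let $P_b$ be the stabilizer in $\G$ of a totally singular $b$-space. For admissible $\rho$, inflate $\rho$ to $P_b$ through the action on that space, and put $\beta_\rho=\Ind_{P_b}^\G(\rho)$.

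\begin{lem}\label{base}
Suppose $b\ge2$, $V$ has a totally singular $2b$-space, and $\rho$ is admissible. Then $\beta=\beta_\rho$ is irreducible. Moreover there is an absolute constant $C_0$ such that $\c\preceq\beta^n$ whenever $\c\in\Irr(\G)$, $\nu_\c=\nu_\beta^n$ and $a(\c)\le b(n-C_0)$.
\end{lem}

\begin{proof}
By Mackey's formula, $[\beta,\beta]$ is a sum over the orbits of pairs $(W,W')$ of totally singular $b$-spaces. Suppose $W\ne W'$. Put $J=W\cap W'$ if this is nonzero, and $J=W\cap W'^\perp$ otherwise (with $W'^\perp=V$ in the linear case). If $J\ne0$, then by Witt's theorem the pointwise stabilizer of $W'$ induces on $W$ a group containing the unipotent radical of a proper parabolic subgroup. The pair then contributes $0$, as $\rho$ is cuspidal. If $J=0$, then $W$ and $W'$ are in duality, and the pair contributes $0$ by admissibility. Hence $\beta$ is irreducible.

Call a totally singular subspace a {\it block} if its dimension is $kb$ for an integer $k\ge2$. Identify a block with $(F^b)^k$, and let $A,B$ generate the algebra of $b\times b$ matrices. Consider the $k$ coordinate subspaces, the diagonal, and the subspaces $\{(v,Av,0,\dots,0)\}$ and $\{(v,Bv,0,\dots,0)\}$. A linear map preserving these $k+3$ subspaces is scalar on the block.

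Let $Y$ be a subspace of dimension $a(\c)$ whose pointwise stabilizer has a nonzero fixed vector in $\c$. By the Witt decomposition, $Y$ is the direct sum of two totally singular subspaces and a subspace of dimension at most $2$. Every vector is a sum of two singular vectors. Every totally singular $l$-space lies in a sum of two blocks of total dimension at most $l+4b$. Hence $Y$ lies in a sum of $O(1)$ blocks of total dimension $a(\c)+O(b)$.

We now add $O(1)$ blocks of dimension $2b$. If there is a form, we first arrange that the sum of the blocks is not totally singular. We then make the family connected under the relation of having nonzero intersection. This is possible because any two singular vectors are orthogonal to a common nonzero singular vector.

We obtain $a(\c)/b+O(1)$ totally singular $b$-spaces whose joint stabilizer $H$ acts on their sum $Y'\supseteq Y$ by scalars from $Z$. So $H$ is the direct product of $Z$ and the pointwise stabilizer of $Y'$. Repeating subspaces, we may assume that there are exactly $n$ of them. By Mackey's formula, $\beta^n$ contains $\Ind_H^\G(\nu_\beta^n)$, and this contains $\c$.
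\end{proof}

\begin{prop}\label{key}
Let $N$ be large, and let $\gamma\in\Irr(\G)$ have depth $m$, where $1\le m\le N/200$. Put $b=40m$. Then $\gamma(1)\ge|V|^mQ^{-O(m^2)}$, and $\beta_\rho\preceq\gamma^{40}$ for some admissible $\rho\in\Irr(\GL_b(F))$.
\end{prop}

\begin{proof}
We use two facts about cuspidal $\rho$. The $\rho$-isotypic part of $\C[V^b]$ is supported on linearly independent tuples, since the stabilizer in $\GL_b(F)$ of a dependent tuple contains the unipotent radical of a proper parabolic subgroup. Also, let $\Omega$ be the set of bases of totally singular $b$-spaces. If $\rho$ is admissible, the $\rho$-isotypic part of $\C[\Omega]$ is a multiple of $\beta_{\rho'}$, where $\rho'$ is $\rho$ or $\bar\rho$ according to the convention for the action.

First let $\G=\GL(V)$. For $k\le N/2$ write $\C[V^k]=\sum_\sigma D_\sigma\boxtimes\sigma$, with $\sigma\in\Irr(\GL_k(F))$. By \cite[Theorem 1.5]{GLT1}, $D_\sigma$ is the sum of one irreducible character of depth $k$ and of characters of smaller depth, and every character of depth $k$ arises in this way. Let $\gamma$ arise from $\sigma$. By Lemma \ref{cusp}, there is an admissible $\rho$ whose restriction to $\GL_m(F)^{40}$ contains $\sigma^{\boxtimes40}$. Then $D_\rho\preceq D_\sigma^{40}$. Now $D_\rho=\beta_{\rho'}$ is irreducible of depth $b$, while all constituents of $D_\sigma^{40}-\gamma^{40}$ have smaller depth. So $\beta_{\rho'}\preceq\gamma^{40}$. As $\tau^{2m}$ has no nontrivial linear constituent, no twist of $\gamma$ has depth below $m$. Hence $\gamma(1)\ge q^{m(N-m)}$ by \cite[Theorem 1.1]{GLT1}.

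From now on $V$ has a form $(\,,)$, linear in the first variable, with $(v,v')=\epsilon\overline{(v',v)}$ and $\epsilon=\pm1$. Let $\mathbf q$ be the quadratic form, the Hermitian norm, or zero in the symplectic case. Fix a nontrivial additive character $\psi_0$ of $\F_q$, and let $\psi=\psi_0\circ\mathrm{Tr}_{F/\F_q}$. On $\HC=\C[V^m]$ define, for $u=(u',u'')\in V^m\times V^m$, the unitary operator
\[
(\pi(u)f)(z)=\psi\Bigl(\sum_i(z_i,u''_i)\Bigr)f(z+u').
\]
Then $g\pi(u)g^{-1}=\pi(gu)$ for $g\in\G$.

Let $X$ be a maximal totally singular subspace, of dimension $h\ge N/2-1$. The restriction of $\pi$ to $X^{2m}$ is a representation. For $y=(y_1,\dots,y_{2m})\in(X^*)^{2m}$, let $P_y$ be the orthogonal projection onto the eigenspace of the character $u\mapsto\psi(\sum y_i(u_i))$. Call $y$ {\it regular} if its entries are linearly independent. Let $E$ be the projection of $\HC$ onto its $\gamma$-isotypic part.

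\smallskip
{\sc Step 1.} We have $P_yE\ne0$ for all regular $y$.

For $0\ne c=(c',c'')\in F^{2m}$ and $v\in V$, write $vc=(c_1v,\dots,c_{2m}v)$. Let $S_c$ be the sum of $\pi(vc)$ over all singular $v$, including $0$. We claim that
\begin{equation}\label{gauss}
|\tr(ES_c)|\le|V|^{1/2}\tr E.
\end{equation}
The Fourier transform on $V^m$ and the action of $\GL_m(F)$ commute with $\G$. Conjugating by them, we may assume $c'=(1,0,\dots,0)$. Now
\[
S_c=\frac1q\sum_{t\in\F_q}K_t,\qquad K_t=\sum_{v\in V}\psi_0(t\mathbf q(v))\pi(vc).
\]
Substituting $v=z_1'-z_1$ gives
\[
(K_tf)(z)=\phi(z)\sum_{z_1'\in V}\psi\bigl(\xi\,(z_1,z_1')\bigr)\,(\phi'f)(z_1',z_2,\dots,z_m)
\]
for some $\xi\in F$ and some $\G$-invariant functions $\phi,\phi'$ of modulus $1$. If $\xi\ne0$, then $K_t$ is $|V|^{1/2}$ times a unitary operator. If $\xi=0$, its image lies in the module $\phi\cdot\C[V^{m-1}]$, so $EK_t=0$ because $\gamma$ has depth $m$. This proves \eqref{gauss}.

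There are at least $|V|/(2q)$ singular vectors, and $\G$ is transitive on the nonzero ones. So \eqref{gauss} gives $|\tr(E\pi(vc))|\le4q|V|^{-1/2}\tr E$ for each singular $v\ne0$. The projection $P^c=|X|^{-1}\sum_{v\in X}\pi(vc)$ therefore satisfies $\tr(EP^c)\le5Q^{1-N/2}\tr E$. It is the sum of the $P_y$ with $\sum c_iy_i=0$. Hence
\[
\sum_{y\text{ not regular}}\tr(EP_y)\le5Q^{2m+1-N/2}\tr E<\tr E.
\]
Thus $P_yE\ne0$ for some regular $y$. The stabilizer of $X$ is transitive on the regular $y$, and the assertion follows.

\smallskip
{\sc Step 2.} We have $P_yE\HC=P_y\HC$ for all regular $y$.

Write $X^\perp=X\perp V_0$. A function in $P_y\HC$ is supported on a fixed coset of $(X^\perp)^m$, and transforms by a fixed character under translation by $X^m$. So $P_y\HC\cong\C[V_0^m]$, and the $\pi(u)$ with $u\in V_0^{2m}$ form a basis of $\mathrm{End}(P_y\HC)$.

For a linear map $\l:V_0\to X$, Witt's theorem gives $g\in\G$ fixing $X$ pointwise and sending $v\in V_0$ to $v+\l v$. Conjugation by $g$ multiplies the basis element $\pi(u)$ by $\psi(\sum y_i(\l u_i))$. Since $y$ is regular, this factor is nontrivial for some $\l$ unless $u=0$. So the pointwise stabilizer of $X$ is irreducible on $P_y\HC$. It preserves $P_yE\HC$, which is nonzero by Step 1.

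\smallskip
{\sc Step 3.} For regular $y$ there is $f\in E\HC$ such that $P_yf\ne0$, and $P_{y'}f=0$ unless $y'$ is a basis of the span of $y$. Moreover the degree bound holds.

The isometries $z\mapsto z+(z,v)v'-\epsilon(z,v')v$, with $v,v'\in X$, generate an abelian subgroup $A$ of $\G$. For any $y$, the inverse of such an isometry acts on $P_y\HC$ as the scalar
\[
\psi\Bigl(\sum_{i=1}^m\overline{y_{m+i}(v)}\,y_i(v')-\epsilon\,\overline{y_{m+i}(v')}\,y_i(v)\Bigr).
\]
So $A$ acts on $P_y\HC$ by a character $\theta_y$. The set of $v$ for which this scalar is $1$ for all $v'$ contains $\bigcap_i\Ker\,y_i$, with equality when $y$ is regular. Consequently, if $y$ is regular and $\theta_{y'}=\theta_y$, then $y'$ and $y$ have the same span.

To obtain $f$, take a vector of $E\HC$ not killed by $P_y$ and project it onto the $\theta_y$-eigenspace of $A$. We also see that $\gamma|_A$ has at least as many distinct constituents as $X^*$ has subspaces of dimension $2m$. So $\gamma(1)\ge Q^{2m(h-2m)}\ge|V|^mQ^{-O(m^2)}$.

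\smallskip
{\sc Final Step.} The character $\bar\gamma$ also has depth $m$. Let $E'$ be its isotypic projection. The functions
\[
\Phi(u)=\langle\pi(u)f,f'\rangle\qquad(f\in E\HC,\ f'\in E'\HC)
\]
span a submodule $\mathcal N$ of $\C[V^{2m}]$, all of whose constituents occur in $\gamma^2$. The Fourier transform of $\Phi|_{X^{2m}}$ is the function $y\mapsto\langle P_yf,f'\rangle$.

Let $B\le X^*$ have dimension $2m$, with basis $y$. Take $f$ as in Step 3. By Step 2 for $\bar\gamma$, we can take $f'$ with $P_yf'=P_yf$. Then $\Phi|_{X^{2m}}$ has nonzero Fourier transform, supported on the bases of $B$.

Do this for $20$ independent subspaces $B$, and let $\Psi\in\mathcal N^{\otimes20}\subseteq\C[V^b]$ be the tensor product of the resulting functions. The Fourier transform of $\Psi|_{X^b}$ is nonzero. It is supported on a single orbit of $K=\GL_{2m}(F)^{20}$ inside a regular orbit of $\GL_b(F)$. The $\GL_b(F)$-module which it generates is therefore induced from $K$, and has an admissible constituent by Lemma \ref{cusp}. Inverse transpose preserves admissibility, so $\Psi|_{X^b}$ has a nonzero $\rho$-component for some admissible $\rho$. This component is supported on independent tuples.

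Thus restriction to $\Omega$, followed by the $\rho$-isotypic projection, is a nonzero $\G$-map from $\mathcal N^{\otimes20}$ to a multiple of $\beta_{\rho'}$. As $\beta_{\rho'}$ is irreducible, it occurs in $\gamma^{40}$.
\end{proof}

We return to $\a$. Let $m\ge1$ be the largest depth of an irreducible constituent of $\ta^4$, and put $\mu=m/4$. Let $N_*=N$ in the linear case and $N_*=N/2$ otherwise.

\begin{thm}\label{comp}
We have $L=N_*/\mu+O(1)$. Moreover there is an absolute constant $C_1$ such that the following hold for all $\c\in\Irr(\G)$ and $n\ge0$.
\begin{itemize}
\item[{\rm(i)}] If $\c\preceq\ta^n$, then $\nu_\c=\nu^n$ and $a_{w_n}(\c)\le\mu(n+C_1)$.
\item[{\rm(ii)}] If $\nu_\c=\nu^n$ and $a_{w_n}(\c)\le\mu(n-C_1)$, then $\c\preceq\ta^n$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\gamma\preceq\ta^4$ be irreducible of depth $m$. Since $m\le M=O(\varepsilon N)$, Proposition \ref{key} applies to $\gamma$.

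As $\ta^4$ is a summand of $\tau^M$, it has at most $[\tau^M,\tau^M]$ irreducible summands. This is the number of orbits of $\G$ on $V^{2M}$, which is $Q^{O(M^2)}$ by Witt's theorem. Each summand has degree at most $|V|^m$. Hence
\[
|V|^mQ^{-O(m^2)}\le\gamma(1)\le\a(1)^4\le|V|^mQ^{O(M^2)},
\]
and so $\mu=x+O(x^2/N)$. For small $\varepsilon$ this gives $x/2\le\mu\le2x$, and hence $M=O(\mu)$. As $\log|G|/\log|V|=N_*+O(1)$ and $\mu\ge1/4$, we get $L=N_*/x+O(1)=N_*/\mu+O(1)$.

For (i), write $n=4k+i$ with $0\le i<4$. Then $\ta^n\preceq\tau^{mk}\Theta^i$, and $\Theta^i$ is $w_n$ times a power of $\tau$ with exponent $O(\mu)$.

For (ii), Proposition \ref{key} gives $\beta=\beta_\rho\preceq\ta^{160}$ with $b=160\mu$. Write $n=160k+i$ with $0\le i<160$, and let $\c'$ be an irreducible constituent of $\c\,\overline{\ta}^{\,i}$. Then $\c\preceq\c'\ta^i$ and $\nu_{\c'}=\nu_\beta^k$. Since $w_n\bar\Theta^i$ is a power of $\tau$ with exponent $O(\mu)$,
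\[
a(\c')\le a_{w_n}(\c)+O(\mu)\le b(k-C_0)
\]
if $C_1$ is large enough. By Lemma \ref{base}, $\c'\preceq\beta^k$. Hence $\c\preceq\ta^n$.
\end{proof}

\section{First occurrence in products of Weil characters}\label{first}

In this section $\G$ is unitary, symplectic or orthogonal, of any dimension $N$. Put $\kappa=q$ in the first two cases and $\kappa=1$ in the third. The formula $\zeta(g)=(-1)^N(-\kappa)^{\dim\Ker(g-1)}$ agrees with the earlier one in the first two cases. In the orthogonal case it defines a linear character, which we also call $\sgn$.

Let $V^+=V\perp\langle v_+,v_-\rangle$, where $v_\pm$ are singular and $(v_+,v_-)=1$. For $\c\in\Irr(\G)$, let $I(\c)$ be obtained by inflating $\c$ to the stabilizer of $\langle v_+\rangle$ and inducing to $\G(V^+)$.

The following lemma is contained in \cite[Theorems 1.1 and 1.2]{MQZ}, except for symplectic and orthogonal groups with $q$ even. We give a uniform proof, using the doubling construction which underlies conservation relations over local fields \cite{KR}.

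\begin{lem}\label{cons}
Let $\c$ be cuspidal, of depth $l$. Then $\c\preceq\zeta\tau^a$ if and only if $a\ge N-l$. Moreover $I(\c)$ is a sum of two irreducible characters, whose degrees are in the ratio $\kappa Q^{N-2l}:1$.
\end{lem}

\begin{proof}
Let $V^-$ be $V$ with its form negated, and let $\mathcal L$ be the set of maximal totally singular subspaces of $V\perp V^-$. This is a dual polar graph of diameter $N$. Write $[i]=(Q^i-1)/(Q-1)$. By \cite[Theorem 9.4.3]{BCN}, the intersection numbers are $b_i=\kappa Q^i[N-i]$ and $c_i=[i]$, and the eigenvalues are $\theta_j=\kappa[N-j]-[j]$ for $0\le j\le N$.

Let $p_i$ be the eigenvalue of the distance-$i$ matrix on the $\theta_j$-eigenspace. The three-term recurrence says that $p(s)=\sum p_is^i$ satisfies
\[
(1-s)(1+\kappa s)\,p(Qs)=(1-Q^js)(1+\kappa Q^{N-j}s)\,p(s).
\]
It follows (compare \cite{St}) that the matrix $(t^{\dim\Lambda\cap\Lambda'})_{\Lambda,\Lambda'\in\mathcal L}$ acts on this eigenspace as
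\[
f_j(t)=\prod_{i=0}^{j-1}(t-Q^i)\prod_{i=0}^{N-j-1}(t+\kappa Q^i).
\]

The graphs of the elements of $\G$ form one $\G\times\G$-orbit in $\mathcal L$. Any other $\Lambda$ meets $V$ in some $R\ne0$, and is fixed by $U_R\times1$. Thus $\c\boxtimes\bar\c$ occurs exactly once in $\C[\mathcal L]$, supported on the graphs. It lies in one eigenspace, so for some $j$,
\begin{equation}\label{poly}
\sum_{g\in\G}\c(g)\,t^{\dim\Ker(g-1)}=\c(1)f_j(t).
\end{equation}
Taking $t=Q^a$ gives $j=l$. Taking $t=-\kappa Q^a$ gives the first assertion.

Realize $I(\c)$ on the direct sum, over the singular points $z$ of $V^+$, of the modules affording $\c$ for the groups $\G(z^\perp/z)$. By Mackey's formula and cuspidality, its endomorphism algebra has dimension $2$. It is spanned by $1$ and an operator $S$ whose blocks are given by the natural isometries $z^\perp/z\to z'^\perp/z'$ for non-orthogonal $z,z'$, the other blocks being zero. Each point is non-orthogonal to $\kappa Q^N$ others. So $S^2=\kappa Q^N+BS$ for some scalar $B$.

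The points orthogonal to neither $v_+$ nor $v_-$ are spanned by the singular vectors $v_-+v+cv_+$ with $v\in V$ and $c\ne0$. Passing from $v_+$ to $v_-$ through such a point induces the isometry $u\mapsto u+c^{-1}(u,v)v$ of $V$. The identity arises $\kappa-1$ times, and each $g\in\G$ with $g-1$ of rank one arises $Q-1$ times. Reading off the coefficient of $t^{N-1}$ in \eqref{poly}, we find
\[
B=\kappa-1+(Q-1)\theta_l=\kappa Q^{N-l}-Q^l.
\]
Hence $S$ has eigenvalues $\kappa Q^{N-l}$ and $-Q^l$, on the two constituents of $I(\c)$. Since $\tr S=0$, their degrees are in the stated ratio.
\end{proof}

When $\G=\GU_N(q)$ we identify a character $\l$ of the cyclic group of order $q+1$ with $\l\circ\det$. When $\G$ is orthogonal and $N\ge3$ is odd, its linear characters are $1,\sgn,\eta,\eta\,\sgn$. Here $\eta$ extends the spinor character of $\SO(V)$ and $\eta(-1)=1$. For $N=1$ we put $\eta=1$.

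\begin{prop}\label{param}
Let $\c\in\Irr(\G)$ be cuspidal. There are non-negative integers with the following properties.
\begin{itemize}
\item[{\rm(i)}] For $\G=\GU_N(q)$: integers $k_\l$ with $\sum_\l k_\l(k_\l+1)/2\le N$. The least even and least odd $i$ with $\c\l\preceq\zeta^i$ are $N-k_\l$ and $N+k_\l+1$, in some order. Every family with $\sum k_\l(k_\l+1)/2\le N-8$ arises from some $\c$.
\item[{\rm(ii)}] For $\G=\Sp_N(q)$: integers $k,k'$ with $k(k+1)+k'^2\le N/2$, where $k'=0$ if $q$ is even. We have $a_1(\c)\in\{N/2-k,\,N/2+k+1\}$ and $a_\zeta(\c)=N-a_1(\c)$. For $q$ odd, $\{a_\omega(\c),a_{\omega^*}(\c)\}=\{N/2-k',\,N/2+k'\}$.
\item[{\rm(iii)}] For $\G=\GO_N(q)$ with $N$ odd: integers $k,k'$ with $k(k+1)+k'(k'+1)\le(N-1)/2$. We have $\{a(\c),a(\c\,\sgn)\}=\{(N-1)/2-k,\,(N+1)/2+k\}$, and the same holds for $\c\eta$ with $k'$ in place of $k$.
\end{itemize}
In {\rm(ii)} and {\rm(iii)}, every pair $(k,k')$ for which the inequality is strict arises from some $\c$.
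\end{prop}

\begin{proof}
We use Lusztig's classification of cuspidal characters and his determination of their Hecke algebras, \cite{Lu1} and \cite[Theorem 8.6]{Lu2}. For odd $q$ these results are worked out explicitly in \cite[\S7]{LuS}. They give the following.

The character $\c$ (restricted to $\SO(V)$ in case (iii)) belongs to the Lusztig series of a semisimple element $s$ of the dual group. The centralizer of $s$ lies in no proper split Levi subgroup, and each of its factors has a cuspidal unipotent character. Conversely, each such $s$ gives a cuspidal character. In (i), the eigenvalue corresponding to $\l^{-1}$ has multiplicity $k_\l(k_\l+1)/2$. In (ii) and (iii), the factor for the eigenvalue $1$ has rank $k(k+1)$. For $q$ odd, the factor for $-1$ has rank $k'^2$ in (ii) and $k'(k'+1)$ in (iii). Twisting by $\eta$ replaces $s$ by $-s$.

The degrees of the two constituents of $I(\c)$ have ratio $q^{2k+1}$, where $k=k_1$ in (i). In (ii) with $q$ odd, inducing with the quadratic character of $\GL_1(q)$ in place of the trivial one gives the ratio $q^{2k'}$.

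Comparison with Lemma \ref{cons} now gives all the first occurrences except those for $\omega$ and $\omega^*$. The characters $\omega\tau^a$ and $\omega^*\tau^a$ are the Weil characters attached to the two orthogonal spaces of dimension $2a+1$. By \cite[Theorems 1.1 and 1.2]{MQZ}, the dimensions $n,\tilde n$ at which $\c$ first occurs in these two towers satisfy $n+\tilde n=2N+2$, and the last ratio above is $q^{|n-\tilde n|/2}$. Thus $\{n,\tilde n\}=\{N+1\pm2k'\}$, as required.

For existence, complete $s$ by orbits of simple eigenvalues of order $q^a+1$. In (ii) and (iii) use one orbit, with $a$ the remaining rank. In (i), write the remaining dimension as an odd number $a\ge3$, or as a sum of two distinct such numbers.
\end{proof}

Combining these results with Lemma \ref{mono}(ii) gives bounds for all characters.

\begin{lem}\label{all}
Let $\c\in\Irr(\G)$.
\begin{itemize}
\item[{\rm(i)}] In the unitary case there are integers $0\le k_\l\le N$ with $\sum k_\l^2\le2N$ such that $\c\l$ occurs in both $\zeta^{N-k_\l}$ and $\zeta^{N+k_\l+1}$.
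\item[{\rm(ii)}] In the symplectic case $\min(a_1(\c),a_\zeta(\c))\le N/2$. There are $k,k'\ge0$ with $k^2+k'^2\le N/2$ such that $a_u(\c)\le N/2+k+1$ for $u\in\{1,\zeta\}$ and, if $q$ is odd, $a_u(\c)\le N/2+k'$ for $u\in\{\omega,\omega^*\}$.
\item[{\rm(iii)}] In the orthogonal case $\min(a(\c),a(\c\,\sgn))\le N/2$. If $N$ is odd, then $\min(a(\c),a(\c\eta))\le N/2+\sqrt N/2+1$.
\end{itemize}
\end{lem}

\section{Projective special linear and unitary groups}\label{lu}

In this section and the next, Theorem \ref{comp} is applied together with \eqref{ecc} and \eqref{twist}.

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{main} for linear groups}

Let $\c\in\Irr(G)$. For every $n$, some character of $\G$ over $\c$ has central character $\nu^n$, and its depth is at most $N$. So $\cn(\a)\le N/\mu+O(1)$.

For the lower bound, let $\c_0$ be a cuspidal character of $\GL_{N-1}(q)$. All its twists have depth $N-1$, because the pointwise stabilizer of a proper subspace contains some nontrivial $U_R$. Lemma \ref{mono}(i) gives $\tc\in\Irr(\G)$ with trivial central character, all of whose twists have depth at least $N-1$. Hence the diameter is at least $N/\mu-O(1)$. \qed

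\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{main} for unitary groups}

Write $w=\zeta^p$ with $p\in\{0,1\}$. Put $j=2\mu\ge1/2$ and $n_0=N/j=L+O(1)$. For $\c\in\Irr(\G)$, let $i_n(\c)$ be the least $i\equiv pn\bmod2$ with $\c\preceq\zeta^i$. By Theorem \ref{comp} there is an absolute constant $C_2$ such that, when $\nu_\c=\nu^n$,
\begin{equation}\label{ucomp}
i_n(\c)\le j(n-C_2)\ \Longrightarrow\ \c\preceq\ta^n\ \Longrightarrow\ i_n(\c)\le j(n+C_2).
\end{equation}

Given $\tc$ over $\c\in\Irr(G)$, let $\Lambda_n$ be the set of $\l$ such that $\tc\l$ has central character $\nu^n$. It has $d$ elements. Also $\Lambda_n=\Lambda_{n'}$ if $n\equiv n'\bmod e$, and these sets are disjoint otherwise.

Let $\varphi(t)=t^3-\max(t-e,0)^3$, and define $T_0>0$ by $\varphi(T_0)=6N/(dj^2)=6n_0^2/(dN)$. For $t\ge1$ we have $\varphi'(t)\ge3t$ and $(\sqrt\varphi)'(t)\ge1/2$. Therefore $T_0=T+O(1)$.

\smallskip
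{\sc Step 1.} The diameter is at most $n_0+T_0+O(1)$.

Take the integers $k_\l$ for $\tc$ from Lemma \ref{all}(i), and put $n_1=\lceil n_0+C_2\rceil+2$. Suppose that $\c$ occurs in no $\a^n$ with $n\le n_1+D$, where $D$ is a positive integer. For $1\le i\le D$ and $\l\in\Lambda_{n_1+i}$, \eqref{ucomp} gives $N+k_\l+1>j(n_1+i-C_2)$, so $k_\l\ge ji$. Summing over $\max(D-e,0)<i\le D$, we get
\[
2N\ge dj^2\sum_ii^2\ge dj^2\varphi(D)/3.
\]
Hence $D\le T_0$.

\smallskip
{\sc Step 2.} If $p=1$ and $e$ is odd, the diameter is at most $n_0+e/2+O(1)$.

Put $n=\lceil n_0+e/2+C_2+1\rceil$, and fix $\l\in\Lambda_n$. Suppose $\tc\l\not\preceq\ta^n$. By \eqref{ucomp}, $N-k_\l\not\equiv n\bmod2$ and $N+k_\l+1>j(n-C_2)$. Then $N-k_\l\equiv n-e\bmod2$ and
\[
0\le N-k_\l<2N+1-j(n-C_2)\le j(n-e-C_2).
\]
As $\l\in\Lambda_{n-e}$, we conclude that $\tc\l\preceq\ta^{n-e}$.

\smallskip
{\sc Step 3.} The diameter is at least $L+\delta-O(1)$.

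Let $\delta_0=\min(T_0,e/2)$ if $p=1$ and $e$ is odd, and $\delta_0=T_0$ otherwise. Put $D=\max(0,\lfloor\delta_0\rfloor-20)$ and $n_2=\lfloor n_0-C_2\rfloor-10$. Then
\begin{equation}\label{slack}
j(n+C_2)\le N-5+j(n-n_2)\quad\text{for all }n.
\end{equation}
We construct $\tc$ with trivial central character, so that $\Lambda_n=\{\l:\l^N=\nu^n\}$.

For $\max(D-e,0)<i\le D$ and $\l\in\Lambda_{n_2+i}$, choose $k_\l\in[ji,ji+2)$ with $N+k_\l\equiv p(n_2+i)\bmod2$. Put $k_\l=0$ for all other $\l$. If $D>0$, then
\[
\sum_\l\frac{k_\l(k_\l+1)}2\le\frac{dj^2}2\sum_i(i+6)^2\le\frac{dj^2}6\varphi(D+7)\le N-9,
\]
since $\varphi(T_0)-\varphi(D+7)\ge13\cdot21$ and $dj^2\ge1/4$. Apply Proposition \ref{param}(i) to $\GU_{N-1}(q)$, and then Lemma \ref{mono}(i). We obtain $\tc$ such that
\begin{equation}\label{late}
i_n(\tc\l)\ge\begin{cases}N+k_\l&\text{if }N+k_\l\equiv pn\bmod2,\\N-1-k_\l&\text{otherwise.}\end{cases}
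\end{equation}

Let $n\le n_2+D$ and $\l\in\Lambda_n$. We claim that $i_n(\tc\l)>N-5+j(n-n_2)$. If $\l$ was not among the characters chosen above, then $n\le n_2$ and $k_\l=0$, and the claim is clear. Otherwise $\l$ was chosen for some $i$ with $n\le n_2+i$ and $n\equiv n_2+i\bmod e$. If $pn\equiv p(n_2+i)\bmod2$, then $i_n(\tc\l)\ge N+ji$, which suffices. If not, then $p=1$, $e$ is odd, $n\le n_2+i-e$ and $2i\le e$. In this case
\[
i_n(\tc\l)>N-3-ji\ge N-3+j(i-e),
\]
which also suffices. By \eqref{ucomp} and \eqref{slack}, the characters of $G$ under $\tc$ occur in no $\a^n$ with $n\le n_2+D$.

\smallskip
{\sc Final Step.} The covering number.

Put $s=\sqrt{2N/d}$ and fix $n$. For any $\tc$, some $\l\in\Lambda_n$ has $k_\l\le s$. So $\a^n$ contains all irreducible characters once $j(n-C_2)\ge N+s+1$.

Conversely, if $s\ge6$, choose $k_\l\in(s-6,s-4]$ with $N+k_\l\equiv pn\bmod2$ for each $\l\in\Lambda_n$. Take all other $k_\l$ to be $0$, and take them all to be $0$ if $s<6$. Then $\sum k_\l(k_\l+1)/2\le N-9$. As in \eqref{late}, we obtain $\tc$ with $i_n(\tc\l)\ge N+s-7$ for all $\l\in\Lambda_n$. Therefore
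\[
\cn(\a)=(N+s)/j+O(1)=L+L\sqrt{2/(dN)}+O(1).\eqno\qed
\]

\section{Symplectic and orthogonal groups}\label{so}

We shall use the fact that, for $0\le y\le N$,
\begin{equation}\label{conv}
(N/2+y)/\mu=L+2yL/N+O(1).
\end{equation}

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{main} for symplectic groups}

Here $\G'=\G$ and $\nu=1$. By Lemma \ref{all}(ii), every $\c\in\Irr(G)$ satisfies $a_u(\c)\le N/2+\sqrt{N/2}+1$ for all $u\in\WC$. By \eqref{conv}, this gives the upper bound for $\cn(\a)$, and for the diameter when $w=1$.

Suppose $w\in\{\omega,\omega^*\}$ and $q\equiv1\bmod4$. Then $w_n$ alternates between $1$ and $w$, and the upper bound follows from $\min(k,k')\le\sqrt N/2$. In the remaining cases both $1$ and $\zeta$ occur among any four consecutive $w_n$, and it follows from $\min(a_1(\c),a_\zeta(\c))\le N/2$.

For the lower bounds, suppose $k(k+1)+k'^2<N/2-1$, with $k'=0$ if $q$ is even. Fix $u\in\{1,\zeta\}$ and, if $q$ is odd, $u'\in\{\omega,\omega^*\}$. We claim that some $\c\in\Irr(G)$ satisfies
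\begin{equation}\label{splate}
a_u(\c)\ge N/2+k-O(1),\qquad a_{u'}(\c)\ge N/2+k'-O(1).
\end{equation}

Take a cuspidal character $\c_0$ of $\Sp_{N-2}(q)$ with parameters $k,k'$. It satisfies \eqref{splate} for some choice of the pair $(u,u')$. Conjugation by a similitude with non-square multiplier fixes $\tau,\zeta$ and interchanges $\omega,\omega^*$, so it changes $u'$ alone. If $\c_1$ is an irreducible constituent of $\c_0\zeta$, then $\c_0\preceq\c_1\zeta$. Hence $a_v(\c_1)\ge a_{v\zeta}(\c_0)-2$ for all $v\in\WC$, the product $v\zeta$ being taken in $\WC$. So passing to $\c_1$ changes both $u$ and $u'$. Every pair can thus be obtained, and Lemma \ref{mono}(i) proves the claim.

Taking one of $k,k'$ equal to $\sqrt{N/2}-O(1)$ and the other equal to $0$ gives the lower bound for $\cn(\a)$, and for the diameter when $w=1$. Taking $k=k'=\sqrt N/2-O(1)$, $u=1$ and $u'=w$ gives the second case of $\delta$. Finally, a cuspidal $\c_0$ with $k=k'=0$ yields $\c\in\Irr(G)$ with $a_v(\c)\ge N/2-O(1)$ for all $v\in\WC$. This settles the third case. \qed

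\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{main} for orthogonal groups}

Here $w=1$. Suppose first that $N$ is even, so that $\sgn$ is trivial on $Z$. Given $\c\in\Irr(G)$ and $n$, take $\tc$ over $\c$ with central character $\nu^n$. By Lemma \ref{all}(iii), one of $\tc$ and $\tc\,\sgn$ has depth at most $N/2$. So $\cn(\a)\le L+O(1)$.

For the lower bound, write $V=V_0\perp V_1$ with $V_0$ of minus type and dimension $N-2=2h$. The kernel of $\sgn$ on $\GO(V_0)$ has a cyclic anisotropic maximal torus of order $q^h+1$. The normalizer in $\GO(V_0)$ induces on it a group of order $2h$, which permutes the faithful characters freely. A faithful character therefore gives a cuspidal irreducible Deligne--Lusztig character \cite{DL} which is not $\GO(V_0)$-invariant. This induces to a cuspidal $\c_0\in\Irr(\GO(V_0))$ with $\c_0\,\sgn=\c_0$. By Lemma \ref{cons}, every twist of $\c_0$ has depth $h$. Lemma \ref{mono}(i) now shows that the diameter is at least $L-O(1)$.

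Now let $N$ be odd. If $\tc$ lies over $\c$, then the characters over $\c$ with the same central character are $\tc$ and $\tc\eta$. So Lemma \ref{all}(iii) and \eqref{conv} give $\cn(\a)\le L+L/\sqrt N+O(1)$. If $\nu\ne1$, choose $\tc$ of depth at most $N/2$. Its central character is $\nu^n$ for one of any two consecutive $n$, so the diameter is at most $L+O(1)$. A cuspidal character of $\GO_{N-2}(q)$ with $k=k'=0$ shows, through Lemma \ref{mono}(i), that the diameter is always at least $L-O(1)$.

It remains to find $\tc$, with either prescribed central character, such that both $\tc$ and $\tc\eta$ have depth at least $N/2+\sqrt N/2-O(1)$. This gives the lower bound for $\cn(\a)$, and for the diameter when $\nu=1$.

Let $\dim V_0=N-2$, and take a cuspidal $\c_0\in\Irr(\GO(V_0))$ with $k=k'=\sqrt N/2-O(1)$. Twisting by $\sgn$ if necessary, we may assume $a(\c_0)\ge N/2+k-1$. Two linear characters of $\GO(V_0)$ are nontrivial on $\SO(V_0)$, and they are distinguished by their values at $-1_{V_0}$. One of them, say $\l_0$, satisfies $a(\c_0\l_0)\ge N/2+k-1$.

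After scaling the form on $V_0$, we can write $V=V_0\perp V_1$ with $V_1$ a plane of either type. Now $\eta(-1_{V_0})=\eta(-1_{V_1})$ is given by the spinor norm of $-1_{V_1}$, which is the discriminant of $V_1$. So we can choose $V_1$ such that $\eta$ restricts to $\l_0$. Lemma \ref{mono}(i) then provides $\tc$. This completes the proof of Theorem \ref{main}. \qed

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{general}}

In every case of Theorem \ref{main} we have $\delta\ge0$ and $\delta'\le L\sqrt{2/r}$. The middle inequality is \eqref{ecc}. \qed

\vspace{2mm}
\noindent{\bf Proof of Corollary \ref{rank}}

By Theorem \ref{general} and \cite{LaS}, we may assume that $G$ is classical and $N$ is large. We use the lists of characters of small degree in \cite{TZ}. For linear and unitary groups, and for symplectic groups with $q$ odd, they show that $L=N+O(1)$ for the irreducible Weil characters, and $L\le N/2+O(1)$ for all other nontrivial characters. By Theorem \ref{general}, only the Weil characters can then attain $D(G)$. For the remaining groups, $L\le N/2+O(1)$ for all $\a$, with equality up to $O(1)$ for the nontrivial constituents of $\tau$.

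(i) Let $\a$ be a Weil character. Let $\pi_\nu$ be induced from the linear character of the stabilizer of a $1$-space which is given by $\nu\in\Irr(F^\times)$. Then $\ta=\pi_\nu$ with $\nu\ne1$, or $\ta=\pi_1-1$. So every constituent of $\pi_\nu^N$ occurs in some $\ta^n$ with $n\le N$. By Mackey's formula, $\pi_\nu^N$ contains $\Ind_H^\G(\nu^{\boxtimes N})$, where $H$ is the diagonal subgroup.

Let $\c\in\Irr(G)$ be nontrivial, and take $\tc$ over $\c$ with central character $\nu^N$. Let $R$ be the first coordinate line. The group $U_R\cong F^{N-1}$ acts nontrivially in $\tc$, and its normalizer is transitive on its nontrivial characters, so they all occur. The group $H/Z$ permutes regularly those whose coordinates are all nontrivial. Hence $\tc|_H$ contains $\Ind_Z^H(\nu^N)$, which contains $\nu^{\boxtimes N}$. Thus $\tc\preceq\pi_\nu^N$, and the diameter is at most $N$.

On the other hand, $\G$ has a cuspidal character which is trivial on $Z$, by the count in Lemma \ref{cusp}. All its twists have depth $N$, while $\ta^n\preceq\tau^n$. So the diameter is exactly $N$.

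(ii) The Weil characters have $w=\zeta$, and $e$ runs over the divisors of $(q+1)/d$. If $e=1$ then $\delta\le1/2$. If $e=2$ then $\delta=T=\sqrt{N/d}+O(1)$. As $T$ is a non-increasing function of $e$, the result follows.

(iii) For $q$ odd, each of $\omega,\omega^*$ has an irreducible constituent which is trivial on $Z$. For $q$ even, the nontrivial constituents of $\tau$ have $w=1$. Now apply Theorem \ref{main}(iii).

(iv) Apply Theorem \ref{main}(i) and (iv) to a nontrivial constituent of the permutation character on $1$-spaces, for which $\nu=1$.

The general bound follows from these four statements. \qed

\end{document}
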